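# Polynomial Substitutions and Li's Compatible Poisson Structures on Poisson Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** L.-C. Li proved that a classical $r$-matrix on a Poisson algebra with an invariant pairing gives an infinite family of compatible Poisson structures, related to each other by an action of Virasoro vector fields. We give a short proof of the whole theorem. It rests on a one-line formula for the effect of a polynomial substitution $L\mapsto f(L)$. One choice of $f$ yields the Jacobi identity and the compatibility, and another yields the Virasoro action.

## 1. Introduction

A pair of Poisson brackets is called compatible when the Jacobi identity persists for their sum. Since the work of Magri [M], such pairs have been a principal tool in the study of integrable equations. Many of them come from classical $r$-matrices. On a Lie algebra, an $r$-matrix provides a linear Poisson structure [STS]. On an associative algebra it also provides, under suitable hypotheses, a quadratic and a cubic one [LP, OR].

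Li [L, Theorem 3.2] discovered that on a Poisson algebra, where the product is commutative, there is a structure $\pi_n$ for every $n\ge -1$. These structures are mutually compatible, and no condition on the $r$-matrix is needed. His proof first computes the Lie derivatives of the $\pi_n$ along the vector fields $V_m(L)=L^{m+1}$, by means of two lemmas whose lengthy verification is omitted. The graded Jacobi identity then gives a recursion for the Schouten brackets $[\pi_m,\pi_n]_S$, which is used twice, starting from the fact that $\pi_{-1}$ is Poisson. The later accounts known to us [BS, Sz, W] quote the theorem from [L].

In this paper we prove the theorem by a change of variable. Replace the factor $L^{n+1}$ in Li's formula by a polynomial $p(L)$. It turns out that a substitution $L\mapsto f(L)$ with $pf'=1$ would transform the bracket into the linear one. This equation has no polynomial solution in general, but for $p=1+tq$ it has one modulo $t^3$. That is enough, because the Jacobi identity is only quadratic in $t$. We need neither the Schouten calculus nor a recursion, and the Virasoro action plays no part in the proof of the Jacobi identity. That action follows separately, from the same substitution formula.

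Particular substitutions have been used before. Figueroa-O'Farrill and Ramos [FR] studied the effect of $L\mapsto L^k$ on the second dispersionless KP bracket (see also [CL, Theorem 2]), and Li treated the inversion $L\mapsto L^{-1}$ in [L, Theorem 3.10]. Our Lemma 4.1 is the common generalization of these computations. In the associative setting, De Sole, Kac and Valeri [DKV] use inversion to deduce the Jacobi identity for the cubic bracket from that for the linear one. To our recollection, this relation between the two brackets goes back to [OR]. Reading off compatibility from the coefficients of a one-parameter family is familiar from the shift $L\mapsto L+\epsilon$ [OR, DKV], and a general function of $L$ in place of $L^{n+1}$ appears in Szablikowski's construction of flat metrics [Sz]. The step we have not found elsewhere is the linearization modulo $t^3$, which gives all the structures at once without inverting any element of the algebra.

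The plan is as follows. Section 2 fixes the conventions and recalls two formulas of calculus. Section 3 states the theorem. The substitution formula is in Section 4, and the proof of the theorem is in Section 5. Section 6 gives two further examples of the method, which are not needed for the proof.

## 2. Preliminaries

Throughout, $A$ is a Poisson algebra over $\mathbb K=\mathbb R$ or $\mathbb C$, of any dimension. Thus $A$ is a commutative associative algebra with unit, carrying a Lie bracket which is a derivation of the product in each argument. We are given a non-degenerate pairing on $A$ such that

$$([X,Y],Z)=(X,[Y,Z]),\qquad (XY,Z)=(X,YZ). \tag{2.1}$$

The pairing is symmetric, since $(X,Y)=(1,XY)$. For $f\in\mathbb K[z]$, the derivation property gives

$$[f(L),U]=f'(L)[L,U],\qquad L,U\in A. \tag{2.2}$$

A linear map $R:A\to A$ is a *classical $r$-matrix* if

$$[X,Y]_R=\tfrac12\big([RX,Y]+[X,RY]\big) \tag{2.3}$$

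satisfies the Jacobi identity.

We write $\partial_W$ for the derivative in the direction $W\in A$. A smooth function $F$ on $A$ has a gradient $dF(L)\in A$, defined by

$$\partial_WF(L)=(dF(L),W). \tag{2.4}$$

As in [L] and [BS], smooth functions are understood to obey the usual rules of calculus: the product rule holds for the operations above, and the Hessian $d^2F\cdot W=\partial_W\,dF$ is symmetric. These rules are applied to general functions only in Lemma 2.5. The rest of the proof involves only polynomial functions, for which they are automatic.

A bivector field $\pi$ assigns to each $L\in A$ a skew form on $A$, and defines the bracket $\{F,H\}=\pi(dF,dH)$. For our bivector fields we can write $\pi(X,Y)=(X,\pi^\sharp Y)$ with $\pi^\sharp Y\in A$; see (3.6). The Lie derivative along a vector field $V$ is given by

$$(\mathcal L_V\pi)(dF,dH)=V\{F,H\}-\{VF,H\}-\{F,VH\}.$$

With the sign convention of [L], this is the Schouten bracket $[\pi,V]_S$. The following facts are standard. Here "c.p." stands for the terms obtained by cyclic permutation.

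**Lemma 2.5.** (a) *We have $\{\{F,G\},H\}+\mathrm{c.p.}=J_\pi(dF,dG,dH)$, where $J_\pi$ is given at each point by the trilinear form*

$$J_\pi(X,Y,Z)=(\partial_{\pi^\sharp Z}\,\pi)(X,Y)+\mathrm{c.p.} \tag{2.6}$$

*In particular $J_\pi$ is quadratic in $\pi$, and $\pi$ is Poisson if $J_\pi=0$.*

(b) *If $V(L)=g(L)$ with $g\in\mathbb K[z]$, then at the point $L$,*

$$(\mathcal L_V\pi)(X,Y)=(\partial_V\pi)(X,Y)-\pi(g'(L)X,Y)-\pi(X,g'(L)Y). \tag{2.7}$$

*Proof.* (a) Put $\xi_H=\pi^\sharp dH$. By the product rule,

$$\{\{F,G\},H\}=\partial_{\xi_H}\{F,G\}=(\partial_{\xi_H}\pi)(dF,dG)+(d^2F\cdot\xi_H,\xi_G)-(d^2G\cdot\xi_H,\xi_F).$$

The Hessians are symmetric, so they cancel in the cyclic sum.

(b) We have $d(VF)=d^2F\cdot V+g'(L)\,dF$, and likewise for $H$. The Hessian terms cancel against those in $V\{F,H\}$. $\square$

## 3. The Poisson Structures Attached to Polynomials

The result to be proved is the following.

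**Theorem 3.1** (Li). *Let $A$ be a Poisson algebra with a non-degenerate pairing satisfying (2.1), and let $R$ be a classical $r$-matrix on $A$.*

(a) *For every integer $n\ge-1$, the bracket*

$$\{F,H\}_{(n)}(L)=\big(L,\,[R(L^{n+1}dF(L)),dH(L)]+[dF(L),R(L^{n+1}dH(L))]\big) \tag{3.2}$$

*is a Poisson structure on $A$.*

(b) *Any two of these structures are compatible.*

(c) *Let $\pi_n$ be the bivector field of (3.2), and let $V_m(L)=L^{m+1}$. Then for $m,n\ge-1$,*

$$[V_m,V_n]=(n-m)V_{m+n},\qquad [\pi_n,V_m]_S=(n-m)\pi_{m+n}.$$

When $m=n=-1$, both right-hand sides in (c) are read as zero.

It helps to separate the two roles that $L$ plays in (3.2). Put

$$\omega(L,a;X,Y)=\big(L,\,[R(aX),Y]+[X,R(aY)]\big). \tag{3.3}$$

This is linear in each of its four arguments and skew in $X,Y$. For $p,g\in\mathbb K[z]$, define

$$\pi^p(L)=\omega(L,p(L);\cdot\,,\cdot),\qquad V^g(L)=g(L). \tag{3.4}$$

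We write $\{\cdot,\cdot\}^p$ for the bracket of $\pi^p$, and $J^p$ for $J_{\pi^p}$. Note that $\pi^p$ is linear in $p$, and that $\pi_n=\pi^p$ for $p=z^{n+1}$. We shall prove Theorem 3.1 in the following form.

**Theorem 3.5.** (a) *$\pi^q$ is Poisson for every $q\in\mathbb K[z]$.*

(b) *For all $g,p\in\mathbb K[z]$, we have $[V^g,V^p]=V^{gp'-pg'}$ and $\mathcal L_{V^g}\pi^p=\pi^{gp'-pg'}$.*

The proof is in Section 5. To see that Lemma 2.5 applies, let $R^*$ be the adjoint of $R$. By (2.1), $(L,[R(aX),Y])=(aX,R^*[Y,L])$. Hence $\omega$, as a function of any one of its arguments, is the pairing with an element of $A$. So the functions built from $\omega$ below have gradients, and

$$(\pi^p)^\sharp Y=[R(p(L)Y),L]+p(L)R^*[Y,L]. \tag{3.6}$$

**Remark 3.7.** The adjoint $R^*$, which is also used in [L], is not an extra hypothesis in infinite dimensions. We need it only on commutators, and there it must exist for (3.2) to be an operation on smooth functions. Indeed, for $n=0$ the bracket of the linear functions $(1,L)$ and $(Y,L)$ is $(RL,[Y,L])$. Its derivative in the direction $W$ is $(RW,[Y,L])+([RL,Y],W)$, so it has a gradient exactly when $R^*[Y,L]$ exists.

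## 4. Polynomial Substitutions on Poisson Algebras

Both parts of Theorem 3.5 come from one identity, which holds for any linear map $R$.

**Lemma 4.1.** *For $f\in\mathbb K[z]$ and $L,a,X,Y\in A$,*

$$\omega\big(L,a;\,f'(L)X,\,f'(L)Y\big)=\omega\big(f(L),\,af'(L);\,X,Y\big). \tag{4.2}$$

*Proof.* By (2.1) and (2.2), for every $U\in A$,

$$(L,[U,f'(L)Y])=(f'(L)[L,U],Y)=([f(L),U],Y)=(f(L),[U,Y]).$$

Take $U=R(af'(L)X)$, and subtract the same identity with $X$ and $Y$ interchanged. $\square$

**Remark 4.3.** Let $f$ also denote the map $L\mapsto f(L)$. Since $d(F\circ f)(L)=f'(L)\,dF(f(L))$, the lemma says that

$$\{F\circ f,H\circ f\}^p(L)=\omega\big(f(L),\,(pf')(L);\,dF(f(L)),\,dH(f(L))\big). \tag{4.4}$$

If $pf'=1$, the right-hand side is the linear bracket evaluated at $f(L)$. This explains the choice of $f$ in the next section.

## 5. The Jacobi Identity and the Virasoro Action

*Proof of Theorem 3.5(a).* Let $t$ be a scalar parameter, and set

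$$p=1+tq,\qquad f(z)=\int_0^z\big(1-tq(s)+t^2q(s)^2\big)\,ds,\qquad\text{so that}\quad pf'=1+t^3q^3 .$$

For $X\in A$, let $F_X(L)=(X,f(L))$. Its gradient is $f'(L)X$. All the expressions below are polynomials in $t$, and $\equiv$ denotes congruence modulo $t^3$. By Lemma 4.1 with $a=p(L)$,

$$\{F_X,F_Y\}^p(L)=\omega\big(f(L),\,1+t^3q(L)^3;\,X,Y\big)\equiv 2F_{[X,Y]_R}(L). \tag{5.1}$$

The bracket $\{\cdot,\cdot\}^p$ is bilinear and polynomial in $t$, so it respects these congruences. Applying (5.1) twice, we get

$$\{\{F_X,F_Y\}^p,F_Z\}^p\equiv 4F_{[[X,Y]_R,Z]_R}.$$

The cyclic sum of the right-hand side is zero, because $R$ is a classical $r$-matrix. By Lemma 2.5(a), at every point $L$ we therefore have

$$J^p\big(f'(L)X,\,f'(L)Y,\,f'(L)Z\big)\equiv0\qquad\text{for all }X,Y,Z\in A. \tag{5.2}$$

Since $\pi^p=\pi^1+t\pi^q$ and $J_\pi$ is quadratic in $\pi$, we can write $J^p=J_0+tJ_1+t^2J_2$ with $J_2=J^q$. Suppose that one of these three forms is nonzero at $L$, and let $J_k$ be the first such form. The constant term of $f'(L)$ in $t$ is $1$, so the coefficient of $t^k$ on the left of (5.2) is $J_k(X,Y,Z)$. As $k\le2$, this vanishes for all $X,Y,Z$, which is a contradiction. Hence $J^q=0$. $\square$

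*Proof of Theorem 3.5(b).* The first formula is the computation

$$[V^g,V^p]=\partial_{V^g}V^p-\partial_{V^p}V^g=(gp'-pg')(L).$$

For the second, evaluate all polynomials at $L$. Apply Lemma 4.1 with $f=z+tg$ and $a=p(L)$, and compare the coefficients of $t$:

$$\pi^p(g'X,Y)+\pi^p(X,g'Y)=\omega(g,p;X,Y)+\omega(L,pg';X,Y).$$

On the other hand, differentiating (3.4) gives

$$(\partial_{V^g}\pi^p)(X,Y)=\omega(g,p;X,Y)+\omega(L,gp';X,Y).$$

Subtract the first equation from the second. By (2.7), the result is $\mathcal L_{V^g}\pi^p=\pi^{gp'-pg'}$. $\square$

*Proof of Theorem 3.1.* Parts (a) and (b) are Theorem 3.5(a) for $q=z^{n+1}$ and for $q=z^{m+1}+z^{n+1}$. Part (c) is Theorem 3.5(b) for $g=z^{m+1}$ and $p=z^{n+1}$, since then $gp'-pg'=(n-m)z^{m+n+1}$. $\square$

## 6. Two Examples

In this section we assume, as in [L, Section 3], that the group $A_{\mathrm{inv}}$ of invertible elements is open in $A$, and that inversion has the usual derivative. On $A_{\mathrm{inv}}$, formulas (2.2), (2.7), (3.4), (4.2) and (4.4) remain valid for Laurent polynomials, and (3.2) makes sense for every integer $n$.

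**$1^\circ$ The structures of negative order.** Let $q$ be a Laurent polynomial, and choose $N\ge0$ so that $r=z^Nq$ is a polynomial. In the proof of Theorem 3.5(a), take instead

$$p=z^{-N}+tq,\qquad f'=z^N(1-tr+t^2r^2).$$

Then $f$ is still a polynomial, and $pf'=1+t^3r^3$, so (5.2) holds as before. The coefficient of $t^k$ at the end of that proof becomes $J_k(L^NX,L^NY,L^NZ)$. Since $L$ is invertible, we again obtain $J^q=0$. The proof of Theorem 3.5(b) needs no change. Thus Theorem 3.1 holds on $A_{\mathrm{inv}}$ for all integers $m,n$, which recovers the extension indicated in [L].

**$2^\circ$ Powers of the Lax operator.** For integers $n$ and $k\ne0$, take $f=z^k$ and $p=z^{kn+1}$. Then $pf'=kf^{n+1}$, and (4.4) becomes

$$\{F\circ f,H\circ f\}_{(kn)}=k\,\{F,H\}_{(n)}\circ f. \tag{6.1}$$

The case $n=0$ is the abstract form of the property of the quadratic bracket found in [FR, CL], and the case $k=-1$ is [L, Theorem 3.10]. The case $n=-1$ shows that, for $m\neq0$, the map $L\mapsto L^{-m}$ carries $\pi_m$ to $-m$ times the linear structure.

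These exact linearizations are not available on all of $A$. For instance, the Benney operator $\lambda+u_0(x)+u_{-1}(x)\lambda^{-1}$ of [L, Section 6] is invertible among Laurent polynomials in $\lambda$ only when $u_0=u_{-1}=0$. The truncated substitution of Section 5 is defined at every point.
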